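\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{note}{Note}

\def\R{{\mathbb R}}
\def\GG{\mathrm{G}_2}
\def\w{\wedge}
\def\p{\partial}
\def\bfn{\mathbf{n}}
\def\bfv{\mathbf{v}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\MM{\mathcal{M}}
\def\YY{\mathcal{Y}}
\def\ip{\mathbin{\lrcorner}}
\let\phi=\varphi
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Deformations and Obstructions for\\ Coassociative 4-folds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Kovalev and Lotay states that the coassociative deformations of a
compact 4-fold with special Lagrangian boundary in a scaffold form a smooth
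manifold. We show that this is false: locally, any closed subset of $\R^3$
occurs as such a moduli space. We give a short proof of a corrected statement,
which keeps their dimension bound, and a short proof of their stability
theorem in full.
\end{abstract}

\section{Introduction}

A $\GG$-structure on a 7-manifold $M$ is given by a 3-form $\phi$, and the
4-dimensional submanifolds on which $\phi$ vanishes are called
\emph{coassociative}. They go back to Harvey and Lawson~\cite{HL}; the
definitions are recalled in \S\ref{s2}. If $d\phi=0$, a closed coassociative
4-fold moves in a smooth moduli space of dimension $b^2_+$, by a theorem of
McLean~\cite{McLean}. It also survives small closed perturbations of $\phi$
whose restriction to it is exact \cite[Theorem 12.3.6]{Joyce}.

Deformations of submanifolds with boundary were studied by
Butscher~\cite{Butscher} for minimal Lagrangians, by Gayet and Witt~\cite{GW}
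for associative 3-folds and by Ohst~\cite{Ohst} for Cayley 4-folds. In each
case the boundary is confined to a fixed submanifold.

The coassociative problem was posed by Kovalev and Lotay~\cite{KL}. They take
a compact coassociative $N$ whose boundary lies in a \emph{scaffold} $S$, a
symplectic hypersurface orthogonal to $N$. Their moduli space $\MM(N,S)$
consists of the nearby coassociative 4-folds with special Lagrangian boundary
in~$S$. Its infinitesimal deformations form a space $\HH$ of closed self-dual
2-forms on~$N$. The main theorem of \cite{KL} (Theorem 1.1, made precise in
Theorem 4.10) asserts that, whenever $d\phi=0$, the space $\MM(N,S)$ is a
smooth manifold parameterized by $\HH$, of dimension at most $b^1(\p N)$. It
is restated in \cite[Theorem 14]{Kovalev} and used in \cite[\S5.5]{Ohst}.

That theorem cannot be proved as stated, because \emph{its smoothness
assertion is false}. Our first result is a corrected version. The second is
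the stability theorem \cite[Theorem 1.2]{KL}, with one hypothesis removed. The
third is the counterexample.

\begin{thm}\label{thm1}
Let $\phi$ be a closed $\GG$-structure on $M$ and let $N$ be a compact
connected coassociative 4-fold with non-empty boundary in a scaffold~$S$. Then
$N$ belongs to a smooth manifold $\KK$ of coassociative deformations with
boundary in $S$, with tangent space $\HH$ at $N$, such that $\MM(N,S)$ is,
near $N$, a closed subset of~$\KK$. For every component $L_0$ of $\p N$,
\[
\dim\KK\le b^1(L_0)\le b^1(\p N).
\]
\end{thm}

\begin{thm}\label{thm2}
Let $\phi(t)$ be a smooth path of closed $\GG$-structures on $M$ and let $N$
be a compact coassociative 4-fold in $(M,\phi(0))$ with boundary in a
scaffold~$S$. If every $\phi(t)|_N$ is exact then, for small $|t|$, there is a
smooth family of $\phi(t)$-coassociative 4-folds $N(t)$ with $N(0)=N$ and
$\p N(t)\subset S$.
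\end{thm}

\begin{thm}\label{thm3}
Let $Z\subset\R^3$ be any closed set containing $0$. There are a closed
$\GG$-structure on $T^7$, a coassociative $N\cong T^3\times[0,1]$ and a
scaffold $S$ for $N$ such that $\dim\HH=3$ and a neighbourhood of $N$ in
$\MM(N,S)$ is homeomorphic to a neighbourhood of $0$ in~$Z$.
\end{thm}

Thus $\MM(N,S)$ may be a pair of crossing lines or a Cantor set, and the words
`closed subset' in Theorem~\ref{thm1} cannot be improved. The structures in
Theorem~\ref{thm3} are only claimed to be closed, which is the hypothesis
of~\cite{KL}. We do not decide whether $\MM(N,S)$ is smooth when $\phi$ is
also coclosed.

The proofs of Theorems \ref{thm1} and \ref{thm2} are short because we solve
the coassociative equation without imposing the Lagrangian condition. Its
linearization then has an explicit right inverse, and so every nearby 4-fold
with boundary in $S$ can be corrected to a coassociative one. Correcting $N$
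itself gives Theorem~\ref{thm2}. Correcting a finite-dimensional family which
contains $\MM(N,S)$ gives Theorem~\ref{thm1}. In contrast with \cite{KL}, we
need neither the special Lagrangian deformation theorem, nor a Banach manifold
of non-linear boundary conditions, nor a projection onto an
infinite-dimensional subspace.

The set-up, the linear operator in Proposition~\ref{fredholm} and the idea of
passing to a second order equation come from~\cite{KL}; compare also
\cite[Proposition 1.2]{Ohst}. No result of \cite{KL} is assumed. The linear
theory occupies \S\ref{s3}. The three theorems are proved in \S\ref{s4}, where
we also locate the gap in~\cite{KL}. Most of \S\ref{s3} is not needed for the
counterexample in \S\ref{examples}, whose analytic input is unique
continuation.

\begin{note}
Submanifolds are embedded, and smoothness is always meant up to the boundary.
The symbol $\mu|_Y$ denotes the pull-back of a form $\mu$ to~$Y$. A
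disconnected $N$ can be treated one component at a time.
\end{note}

\section{Coassociative 4-folds}\label{s2}

On $\R^7$ put $dx_{ij\ldots k}=dx_i\w dx_j\w\dots\w dx_k$ and
\begin{equation}\label{phi0}
\phi_0=dx_{123}+dx_1\w(dx_{45}+dx_{67})+dx_2\w(dx_{46}-dx_{57})
-dx_3\w(dx_{47}+dx_{56}).
\end{equation}

\begin{dfn}
A \emph{$\GG$-structure} on a 7-manifold $M$ is a 3-form $\phi$ which is
linearly equivalent to $\phi_0$ at every point. A 4-dimensional submanifold
$N$ is \emph{coassociative} if $\phi|_N=0$.
\end{dfn}

The condition on $\phi$ is open, and $\phi$ determines a metric $g$ on $M$ and
an orientation on each coassociative~$N$. The map
\[
\jmath:\bfv\in TM|_N\longmapsto(\bfv\ip\phi)|_N
\]
has kernel $TN$, and its image is the bundle $\Lambda^2_+$ of self-dual
2-forms on $N$ \cite[Proposition 4.2]{McLean}. For the model plane
$x_1=x_2=x_3=0$ this can be read off from~\eqref{phi0}.

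We use two facts of linear algebra in dimension four. First, restriction to a
hyperplane $V$ is an isomorphism $\Lambda^2_+\to\Lambda^2V^*$. Second, a rank
3 subbundle of $\Lambda^2T^*N$ on which the wedge product is positive definite
is the bundle of self-dual forms of some metric \cite[\S1.1]{DK}.

We also use the homotopy formula. If $\mu$ is a closed form and $f_\tau$ is a
smooth path of maps, then
\begin{equation}\label{homotopy}
f_1^*\mu-f_0^*\mu=d\int_0^1f_\tau^*(\p_\tau f_\tau\ip\mu)\,d\tau .
\end{equation}

\section{The Infinitesimal Deformation Problem}\label{s3}

From now on $d\phi=0$ and $N\subset M$ is a compact connected coassociative
4-fold with boundary $L\neq\emptyset$ and inward unit normal~$\bfn$.

\subsection{Boundary conditions}

\begin{dfn}[{\cite[Definition 3.5]{KL}}]
A hypersurface $S\supset L$ with unit normal $\bfn_S$ is a \emph{scaffold} for
$N$ if $\bfn_S=\bfn$ along $L$ and the 2-form $\omega=(\bfn_S\ip\phi)|_S$ is
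closed. A 3-fold in $S$ is \emph{Lagrangian} if $\omega$ vanishes on it, and
\emph{special Lagrangian} if $\phi$ does too.
\end{dfn}

Let $N'$ be any coassociative 4-fold with boundary in~$S$. Then
$\omega|_{\p N'}$ is the restriction of the self-dual form $\jmath(\bfn_S)$,
so it vanishes exactly when $\bfn_S$ is tangent to~$N'$. It therefore makes no
difference whether we ask that $\p N'$ be Lagrangian, that it be special
Lagrangian, or that $N'$ be orthogonal to~$S$. In particular $\omega|_L=0$.

A self-dual form $\alpha$ on $N$ is determined along $L$ by $\alpha|_L$, and
$\bfn\ip\alpha=*_L(\alpha|_L)$ for a suitable orientation of~$L$. As
Lemma~\ref{linearize} will confirm, the space of infinitesimal deformations is
\[
\HH=\{\alpha\in\Omega^2_+(N):\ d\alpha=0,\ \ d_L(\bfn\ip\alpha)=0\}.
\]
It is denoted by $(\HH^2_+)_{\mathrm{bc}}$ in~\cite{KL}.

\subsection{The linear operators}

Fix $0<\gamma<1$ and let $X$ be the Banach space of self-dual forms on $N$ of
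class $C^{2,\gamma}$. For $Y=N$ or $L$, let $E^p(Y)$ be the Banach space of
$p$-forms of class $C^{1,\gamma}$ which are exact, that is, closed with zero
periods. Besides the Hodge theorem on $L$, we quote three standard facts about
$\Delta=dd^*+d^*d$. See \cite{ADN} and \cite[Chapters 6 and 7]{Morrey}, and in
particular \cite[\S6.8]{Morrey} for (E3).

\begin{itemize}
\item[(E1)] The Dirichlet problem for $\Delta$ is elliptic of index zero. Thus
$\alpha\mapsto(\Delta\alpha,\alpha|_L)$ is a Fredholm map
$X\to C^{0,\gamma}(\Lambda^2_+)\oplus C^{2,\gamma}(\Lambda^2T^*L)$ of index
zero.
\item[(E2)] The absolute boundary conditions
\begin{equation}\label{absolute}
\bfn\ip\eta=0,\qquad \bfn\ip d\eta=0\qquad\text{along }L
\end{equation}
are elliptic for $\Delta$. There is a bounded Green's operator
$G:E^3(N)\to C^{3,\gamma}(\Lambda^3T^*N)$ such that $\eta=G\theta$ satisfies
$\Delta\eta=\theta$ and~\eqref{absolute}.
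\item[(E3)] Consider a smooth, possibly non-linear, second order system,
either on $L$, or on $N$ with smooth Dirichlet data or with~\eqref{absolute}.
A $C^{2,\gamma}$ solution is smooth if the linearized problem at that solution
is elliptic. This is so when the principal symbol is uniformly close enough to
that of~$\Delta$. For a linear elliptic problem of this kind, a right-hand
side in $C^{k,\gamma}$ gives a solution in $C^{k+2,\gamma}$.
\end{itemize}

The first lemma is known; compare \cite[Lemma 2]{CDGM}.

\begin{lemma}\label{uc}
Let $\alpha$ be a closed $C^1$ 2-form on $N$, self-dual for some smooth
metric. If $\alpha$ vanishes along a component $L_0$ of $L$, then $\alpha=0$.
\end{lemma}
\begin{proof}
Attach a collar along $L_0$, extend the metric smoothly and extend $\alpha$ by
zero. The extension is weakly closed by Stokes' theorem, and hence weakly
coclosed by self-duality. In the interior it is therefore a smooth harmonic
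form which vanishes on an open set. Such a form on a connected manifold is
zero, by Aronszajn's theorem~\cite{Aronszajn}.
\end{proof}

Define $D=(1+*)d^*:\Omega^3(N)\to\Omega^2_+(N)$. Since $d^*=-{*}d{*}$, we have
$*d^*\eta=-d{*}\eta$ for every 3-form $\eta$. This form is closed, and it
equals $dd^*\alpha$ when $\eta=d\alpha$ with $\alpha$ self-dual. Hence
\begin{equation}\label{identities}
dD=dd^*\ \text{ on }\Omega^3(N),\qquad Dd=\Delta\ \text{ on }\Omega^2_+(N).
\end{equation}
The first identity gives a right inverse for $d$, just as it does on a closed
manifold.

\begin{prop}\label{inverse}
For $\theta\in E^3(N)$ we have $d^*dG\theta=0$. The bounded operator
$P=DG:E^3(N)\to X$ satisfies $dP=\id$.
\end{prop}
\begin{proof}
Put $\eta=G\theta$. The form $d^*d\eta=\theta-dd^*\eta$ is closed and
$\bfn\ip d\eta=0$, so integration by parts gives
$\|d^*d\eta\|^2_{L^2}=\langle d\eta,dd^*d\eta\rangle_{L^2}=0$. Therefore
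$\theta=dd^*\eta=dD\eta$.
\end{proof}

\begin{prop}[{cf.~\cite[Proposition 3.7]{KL}}]\label{fredholm}
The operator
\begin{gather*}
A:X\to C^{0,\gamma}(\Lambda^2_+)\oplus E^3(L)\oplus E^2(L),\\
A\alpha=\big(\Delta\alpha,\ d_L(\alpha|_L),\ -d_L(\bfn\ip\alpha)\big),
\end{gather*}
is surjective, and its kernel $W$ is finite-dimensional. Moreover
$\HH=W\cap\ker d$, and $\dim\HH\le b^1(L_0)$ for each component $L_0$ of~$L$.
\end{prop}
\begin{proof}
If $\Delta\alpha=0$ and $\alpha|_L=0$, then $\alpha$ vanishes along $L$, so
$d\alpha=0$ by integration by parts and $\alpha=0$ by Lemma~\ref{uc}. The map
in (E1) is thus an isomorphism. By the Hodge theorem,
$a\mapsto(d_La,-d_L{*_L}a)$ maps the $C^{2,\gamma}$ 2-forms on $L$ onto
$E^3(L)\oplus E^2(L)$, with the harmonic forms as kernel. So $A$ is
surjective, and restriction identifies $W$ with the harmonic 2-forms on~$L$.

The elements of $W$ are smooth by (E3), and $\HH=W\cap\ker d$ follows
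from~\eqref{identities}. By Lemma~\ref{uc}, $\HH$ injects into the space of
harmonic 2-forms on $L_0$, which has dimension $b^2(L_0)=b^1(L_0)$.
\end{proof}

\section{Coassociative Local Deformations}\label{s4}

\subsection{Adapted tubular neighbourhoods}

Following \cite{Butscher,KL}, choose a metric $\hat g$ on $M$ which, near $L$,
is the product $g|_S+ds^2$ in a collar of $S$ with $\p_s=\bfn_S$ along~$S$.
Then $S$ is totally geodesic near $L$, and the $\hat g$-normal bundle
$\hat\nu$ of $N$ is tangent to $S$ along~$L$. For a small self-dual form
$\alpha$, let $\bfv$ be the section of $\hat\nu$ with $\jmath(\bfv)=\alpha$
and put
\[
f_\alpha=\exp^{\hat g}(\bfv):N\to M,\qquad N_\alpha=f_\alpha(N).
\]
Then $f_\alpha(L)\subset S$. By the tubular neighbourhood theorem, the
$N_\alpha$ with $\alpha$ small in $C^1$ are exactly the 4-folds $C^1$-close to
$N$ with boundary in~$S$. The metric $\hat g$ plays no further role.

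\subsection{The deformation map}

\begin{dfn}
For small $\alpha\in X$ put $F(\alpha)=f_\alpha^*\phi$ and
$B(\alpha)=(f_\alpha|_L)^*\omega$. The \emph{moduli space} $\MM(N,S)$ is the
set of small smooth $\alpha$ with $F(\alpha)=0$ and $B(\alpha)=0$.
\end{dfn}

We identify $\alpha$ with $N_\alpha$. This is the moduli space of
\cite[Proposition 4.7 and Theorem 4.10]{KL}. The Sobolev spaces used there
embed in $X$ when $\gamma$ is small.

\begin{lemma}[{cf.~\cite[\S\S3--4]{McLean}}]\label{linearize}
Near $0\in X$, the maps $F$ and $B$ are smooth with values in $E^3(N)$ and
$E^2(L)$. Their derivatives at $0$ are $\alpha\mapsto d\alpha$ and
$\alpha\mapsto-d_L(\bfn\ip\alpha)$.
\end{lemma}
\begin{proof}
Both are pointwise smooth functions of the 1-jet of $\alpha$, so they are
smooth maps into $C^{1,\gamma}$. Their values are exact because $\phi$ and
$\omega$ are closed, $\phi|_N=0$, $\omega|_L=0$, and $f_\alpha:(N,L)\to(M,S)$
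is homotopic to the inclusion. By \eqref{homotopy}, the derivatives are the
exterior derivatives of $(\bfv\ip\phi)|_N=\alpha$ and of
$(\bfv\ip\omega)|_L=-\bfn\ip\alpha$.
\end{proof}

The next proposition is the main step. Let $\phi(t)$ be a smooth path of
closed 3-forms with $\phi(0)=\phi$ and every $\phi(t)|_N$ exact; the constant
path is allowed. As in Lemma~\ref{linearize},
$F_t(\alpha)=f_\alpha^*\phi(t)$ is a smooth function of $(t,\alpha)$ with
values in $E^3(N)$.

\begin{prop}\label{correct}
There is a smooth map $(t,\beta)\mapsto R_t(\beta)\in X$, defined near the
origin of $\R\times X$, such that
\begin{itemize}
\item[\emph{(a)}] $F_t(R_t(\beta))=0$;
\item[\emph{(b)}] $R_0(\beta)=\beta$ whenever $F(\beta)=0$, and the derivative
of $R_0$ at $0$ is $\id-Pd$;
\item[\emph{(c)}] $R_t(\beta)$ is a smooth form whenever $\beta$ is.
\end{itemize}
\end{prop}
\begin{proof}
Consider the equation $F_t(\beta+P\theta)=0$ for $\theta\in E^3(N)$. Its
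$\theta$-derivative at the origin is $dP=\id$. By the Implicit Function
Theorem it has a unique small solution $\theta(t,\beta)$, which depends
smoothly on $(t,\beta)$. Put $R_t(\beta)=\beta+P\theta(t,\beta)$. Then (a)
holds, and (b) follows from uniqueness and by differentiating the equation.

By Proposition~\ref{inverse}, $\eta=G\theta(t,\beta)$ solves the second order
system
\begin{equation}\label{system}
F_t(\beta+D\eta)+d^*d\eta=0
\end{equation}
with the boundary conditions~\eqref{absolute}. At $(t,\beta,\eta)=0$ the
linearization in $\eta$ is $dD+d^*d=\Delta$. In general its principal symbol
depends only on $t$ and the 1-jet of $R_t(\beta)$, which are small. If $\beta$
is smooth, (E3) shows that $\eta$ is smooth, and hence so is
$R_t(\beta)=\beta+D\eta$.
\end{proof}

Together with Proposition~\ref{fredholm}, the following gives
Theorem~\ref{thm1}.

\begin{thm}\label{family}
There is a submanifold $\KK\subset X$ through $0$, consisting of smooth forms,
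such that $T_0\KK=\HH$, $F$ vanishes on $\KK$ and, near $0$,
\[
\MM(N,S)=\{\alpha\in\KK:\ B(\alpha)=0\}.
\]
\end{thm}
\begin{proof}
Let $\pi$ be the $L^2$-orthogonal projection of $E^3(N)$ onto the
finite-dimensional space $dW$, and put
\[
\Phi(\alpha)=\big(D(F(\alpha)),\ F(\alpha)|_L,\ B(\alpha),\ \pi F(\alpha)\big).
\]
By Lemma~\ref{linearize} and \eqref{identities}, the derivative of $\Phi$ at
$0$ is $(A,\pi d)$. This is surjective, because $A$ is surjective and $\pi d$
maps $W=\ker A$ onto~$dW$. Its kernel is $W\cap\ker d=\HH$. Near $0$,
therefore, $\YY=\Phi^{-1}(0)$ is a manifold with $T_0\YY=\HH$, and it contains
$\MM(N,S)$.

Every small $\alpha\in\YY$ is smooth. Indeed,
\[
d_L^*\big(F(\alpha)|_L\big)-{*_L}d_L^*B(\alpha)=0
\]
is a second order system on $L$ for $\alpha|_L$ alone, and its linearization
at $0$ is the Laplacian of~$L$. So $\alpha|_L$ is smooth by (E3). Now (E3)
applies to $D(F(\alpha))=0$, which has linearization $\Delta$ at $0$ and
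smooth Dirichlet data.

Put $\KK=R_0(\YY)$. The derivative of $R_0$ at $0$ is the identity on $\HH$
so, after shrinking $\YY$, this is a submanifold with $T_0\KK=\HH$. By
Proposition~\ref{correct}, its elements are smooth zeros of $F$, and it
contains $\MM(N,S)$ near $0$ because $R_0$ fixes that set pointwise.
\end{proof}

\begin{remark}
The conclusion claimed in \cite{KL} holds if the obstruction $B|_{\KK}$
vanishes. This happens, for instance, if one component of $\p N$ has $b^1=0$,
and $N$ is then isolated in $\MM(N,S)$.
\end{remark}

\subsection{Varying the {\boldmath $\GG$}-structure}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\alpha(t)=R_t(0)$ and $N(t)=N_{\alpha(t)}$. By
Proposition~\ref{correct}, $N(0)=N$, each $N(t)$ is a smooth
$\phi(t)$-coassociative 4-fold with boundary in $S$, and $\alpha(t)$ is a
smooth path in~$X$.

It remains to see that the path is smooth in every $C^k$ norm. For small
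$t_0$, the derivative $Q$ of $\theta\mapsto F_{t_0}(P\theta)$ at
$\theta(t_0,0)$ is invertible on $E^3(N)$, being close to the identity. For
any $\zeta\in E^3(N)$, the form $G\zeta$ solves the linearization of
\eqref{system} with right-hand side $Q\zeta$. This problem is elliptic with
smooth coefficients, so $Q\zeta\in C^{k,\gamma}$ implies
$\zeta=\Delta G\zeta\in C^{k,\gamma}$. Thus $Q$ is also invertible on the
exact forms of class $C^{k,\gamma}$, for every $k\ge1$. The Implicit Function
Theorem in that space, with the uniqueness of $\theta(t,0)$, shows that
$\theta(t,0)$ is a smooth path in $C^{k,\gamma}$ near~$t_0$. The same then
holds for $\alpha(t)=P\theta(t,0)$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.2]{KL} the normal part of $\phi(t)|_N$ is also required to
be exact on $\p N$. We have not needed this. Nor have we used $d\omega=0$,
Proposition~\ref{fredholm}, or the assumptions that $N$ is connected and
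$L\ne\emptyset$.
\end{remark}

\subsection{Examples}\label{examples}

Write $y=(x_1,x_2,x_3)$ and $s=x_7$, and take $x_4,x_5,x_6$ modulo $2\pi$. Put
\[
M=\R^3\times T^3\times(-1,2),\quad N=\{0\}\times T^3\times[0,1],\quad
S=\{s=0\}\cup\{s=1\}.
\]
The 4-folds $C^1$-close to $N$ with boundary in $S$ are the graphs of
$C^1$-small maps $y:N\to\R^3$. Suppose that $N$ is coassociative for a closed
$\GG$-structure which equals $\phi_0$ near~$S$. Then $S$ is a scaffold for
$N$, with $\bfn_S=\pm\p_s$ and $\omega=\pm\omega_0$, where
\[
\omega_0=dx_{16}-dx_{25}-dx_{34}.
\]
On a graph with $y_1$ constant, \eqref{phi0} gives
\begin{equation}\label{CR}
\phi_0=(\p_sy_2+\p_6y_3)\,dx_{467}+(\p_6y_2-\p_sy_3)\,dx_{567},
\end{equation}
provided that $y_2$ and $y_3$ depend only on $x_6$ and~$s$.

\begin{ex}[The Lagrangian condition is needed]
The wording of \cite[Theorem 1.1]{KL}, unlike that of
\cite[Theorem 4.10]{KL}, asks only that the boundary lie in~$S$. Read in that
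way, the statement already fails for~$\phi_0$. By \eqref{CR}, every graph with
$y_1=0$ and $y_2+iy_3$ a polynomial in $e^{s-ix_6}$ is coassociative, so the
deformations form an infinite-dimensional space.
\end{ex}

\begin{ex}[An arbitrary closed set as moduli space]\label{main}
We perturb $\phi_0$ away from $S$, so that a coassociative 4-fold which starts
from a flat torus at $s=0$ arrives at $s=1$ with a ripple of prescribed
amplitude.

Choose a smooth function $\chi(s)$ equal to $0$ for $s\le\frac13$ and to $1$
for $s\ge\frac23$. Put
\begin{gather*}
z=\chi(s)e^s\,(0,\cos x_6,-\sin x_6),\\
\sigma=-\sin x_6\,dx_4+\cos x_6\,dx_5,\qquad
\lambda=\chi'(s)e^s\,\sigma\w ds,
\end{gather*}
so that $d\sigma=\cos x_6\,dx_{46}+\sin x_6\,dx_{56}$. For constants
$c\in\R^3$ and $r\in\R$, substituting $y=c+rz$ in \eqref{CR} and in $\omega_0$
gives
\begin{equation}\label{ripple}
\begin{aligned}
\phi_0&=r\chi'e^s\,d\sigma\w ds=r\,d\lambda&&\text{on the graph of }c+rz,\\
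\omega_0&=-r\chi e^s\,d\sigma&&\text{on its slices }s=\text{const}.
\end{aligned}
\end{equation}

Let $Z\subset\R^3$ be closed, with $0\in Z$. Choose a smooth compactly
supported function $h\ge0$ on $\R^3$ whose zero set agrees with $Z$ near $0$,
and scale it to be small in~$C^1$. At each point of $T^3\times(-1,2)$, the map
$c\mapsto c+h(c)z$ is then a diffeomorphism of $\R^3$ which is $C^1$-close to
the identity. So the equation
\[
y=c+h(c)z
\]
defines a smooth map $c:M\to\R^3$, whose derivative stays bounded as $h$ is
scaled down. Define
\begin{equation}\label{newphi}
\phi=\phi_0-d\big(h(c)\,\lambda\big).
\end{equation}
This form is closed. It differs from $\phi_0$ by $O(\|h\|_{C^1})$, so it is a
$\GG$-structure. The difference has compact support in
$\{\frac13\le s\le\frac23\}$.

For $c\in\R^3$, let $\Gamma_c$ be the graph of $y^c=c+h(c)z$ over~$N$. The
function $h(c)$ in \eqref{newphi} is constant on $\Gamma_c$, so \eqref{ripple}
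gives
\[
\phi|_{\Gamma_c}=h(c)\,d\lambda-h(c)\,d\lambda=0.
\]
Thus every $\Gamma_c$ is coassociative. In particular $N=\Gamma_0$ is
coassociative, with scaffold~$S$. By \eqref{ripple} again, $\omega_0$
restricts to $0$ on the boundary of $\Gamma_c$ at $s=0$, and to
$-e\,h(c)\,d\sigma$ at $s=1$. Hence
\begin{equation}\label{criterion}
\p\Gamma_c\text{ is Lagrangian}\iff h(c)=0.
\end{equation}
\end{ex}

We must check that there are no other deformations.

\begin{lemma}\label{unique}
In Example~\ref{main}, let $y:N\to\R^3$ be smooth and sufficiently small
in~$C^1$. If its graph is coassociative and has Lagrangian boundary at $s=0$,
then $y=y^c$ for some small~$c$.
\end{lemma}
\begin{proof}
On the torus $s=0$ put $\xi=-y_3\,dx_4-y_2\,dx_5+y_1\,dx_6$. On the graph over
this torus, $\omega_0=d\xi$ and $\phi_0=(\dv\xi-\det\nabla\xi)\,dx_{456}$.
Both vanish, so integration by parts on the flat torus gives
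\[
\int|\nabla\xi|^2=\int\big(|d\xi|^2+(\dv\xi)^2\big)=\int(\det\nabla\xi)^2
\le\int|\nabla\xi|^6 .
\]
As $|\nabla\xi|<1$, this forces $\nabla\xi=0$. So $y$ equals a small constant
$c$ on $s=0$. Since $h(0)=0$, the map $y^c$ is also small in~$C^1$.

Put $w=y-y^c$, which vanishes on $s=0$, and let $f_\tau:N\to M$ be the graph
map of $y^c+\tau w$. Regarding $\bfv\in\R^3$ as a constant vector field on
$M$, define a smooth bundle map
\[
J:N\times\R^3\to\Lambda^2T^*N,\qquad
J(\bfv)=\int_0^1f_\tau^*(\bfv\ip\phi)\,d\tau .
\]
Each $f_\tau$ is $C^1$-close to the inclusion, so $J$ is uniformly close to
the isomorphism $\jmath:N\times\R^3\to\Lambda^2_+$. Hence $J$ is injective and
the wedge product is positive definite on its image. By \S\ref{s2}, the 2-form
$J(w)$ is self-dual for some smooth metric on~$N$. It vanishes along $s=0$,
and \eqref{homotopy} gives $dJ(w)=f_1^*\phi-f_0^*\phi=0$. By Lemma~\ref{uc},
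$J(w)=0$, and so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Lemma~\ref{unique} and \eqref{criterion}, the elements of $\MM(N,S)$ near
$N$ are exactly the translates
\[
\Gamma_c=\{c\}\times T^3\times[0,1],\qquad c\in Z\text{ small}.
\]
The correspondence $c\mapsto\Gamma_c$ is a homeomorphism onto its image for
any topology between $C^1$ and~$C^\infty$.

Since $h\ge0$ and $h(0)=0$, we have $dh(0)=0$. So $\phi=\phi_0$ at all points
of $N$, and $N$ is flat. The constant self-dual forms then lie in $\HH$, and
Proposition~\ref{fredholm} gives $\dim\HH=b^1(T^3)=3$.

Finally, $\phi-\phi_0$ has compact support. We may therefore make $y$ and $s$
periodic with large periods, which replaces $M$ by $T^7$ and $S$ by two flat
6-tori.
\end{proof}

\begin{remark}
The gap in \cite{KL} occurs between Propositions 4.8 and 4.9. There the
deformation map is composed with a projection onto the image of its
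linearization, and it is asserted that this does not change the zero set near
the origin. That assertion amounts to the vanishing of the obstructions, and
it does not follow from the smoothness of the map. For $Z=\{0\}$ above,
$\dim\HH=3$ although $N$ is isolated in $\MM(N,S)$.
\end{remark}

The failure is not caused by the boundary being disconnected.

\begin{ex}[Connected boundary]
The free involution
\[
\iota(x_1,\dots,x_6,s)=(x_1,-x_2,-x_3,\ x_4+\pi,\ x_5,-x_6,\ 2-s)
\]
of $\R^3\times T^3\times(-1,3)$ preserves~$\phi_0$. Use the form
\eqref{newphi} for $s\le1$ and its pull-back by $\iota$ for $s\ge1$, and pass
to the quotient. The image of $\{0\}\times T^3\times[0,2]$ is coassociative,
with boundary a single 3-torus in a connected scaffold.

A nearby element of its moduli space lifts to an $\iota$-invariant graph,
which equals some $\Gamma_c$ for $s\le1$ by Lemma~\ref{unique}. Invariance of
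the slice $s=1$ says that $c_2+ic_3+h(c)e^{1-ix_6}$ is an odd function of
$x_6$, that is, $c_2=c_3=h(c)=0$. Conversely, each such $c$ gives an invariant
translate of $\{0\}\times T^3\times[0,2]$, which is coassociative with
Lagrangian boundary. So the moduli space is locally the intersection of $Z$
with a line, and this can be any closed subset of $\R$ containing~$0$.
\end{ex}

\end{document}
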